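\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{tikz-cd}
\usepackage{eucal}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newtheorem{fact}[equation]{Fact}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\exct}{\mathrm{ex}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Ac}{\mathrm{Ac}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\stab}{\mathrm{St}}
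\newcommand{\stabadd}{\mathrm{St}^{\mathrm{add}}}
\newcommand{\exact}{\mathrm{Exact}}
\newcommand{\catadd}{\mathrm{Cat}^{\mathrm{add}}}
\newcommand{\catheart}{\mathrm{Cat}^{\heartsuit}}
\newcommand{\catweight}{\mathrm{Cat}^{\mathrm{wt}}}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}

\title[Exact categories and heart structures]{A short proof of the correspondence between exact categories and heart structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Saunier and Winges, a stable $\infty$-category with a bounded heart structure is the same thing as a weakly idempotent complete exact $\infty$-category. We give a short proof which starts from the definition of the stable envelope as a Verdier quotient.

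The main tool is a dimension shifting lemma for maps of presheaves of spectra. Klemenc's embedding theorem and Sosnilo's theorem on weight structures are reproved along the way.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bondarko's weight structures \cite{Bon} axiomatise the way in which a chain complex is assembled from its terms. Sosnilo showed that a stable $\infty$-category with a bounded weight structure can be reconstructed from its heart, and that every weakly idempotent complete additive $\infty$-category occurs as such a heart \cite[Corollary~3.4]{Sos}. All extensions in these hearts split. To make room for non-split extensions, Saunier \cite[Definition~2.1]{Sau} dropped the orthogonality axiom.

\begin{defn}
A \emph{heart structure} on a stable $\infty$-category $\cC$ consists of two extension-closed full subcategories $\cC_{\geq 0}$ and $\cC_{\leq 0}$, closed under finite colimits and finite limits respectively, such that each $X \in \cC$ sits in a cofibre sequence
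\[ U \to X \to \Sigma V, \qquad U \in \cC_{\leq 0},\ V \in \cC_{\geq 0}. \]
It is \emph{bounded} if each object lies in $\cC_{\geq -n} := \Sigma^{-n}\cC_{\geq 0}$ and in $\cC_{\leq n} := \Sigma^n \cC_{\leq 0}$ for large $n$. Its \emph{heart} is $\cC^\heartsuit := \cC_{\geq 0} \cap \cC_{\leq 0}$. An exact functor preserving both subcategories is called \emph{heart-exact}. With these as morphisms, the small stable $\infty$-categories with a bounded heart structure form an $\infty$-category $\catheart$.
\end{defn}

The heart is an exact $\infty$-category in the sense of Barwick \cite{Bar}. In the other direction, Klemenc \cite{Kle} attached to each exact $\infty$-category $\cE$ a universal exact functor $j \colon \cE \to \stab(\cE)$ with stable target, its \emph{stable envelope}. The purpose of this note is to give a simpler proof of the following result.

\begin{theorem}[{Saunier--Winges \cite[Theorem~1.7]{SW}}]\label{thm:main}
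\leavevmode
\begin{enumerate}
\item For each small exact $\infty$-category $\cE$, the stable envelope $\stab(\cE)$ has a bounded heart structure for which $j \colon \cE \to \stab(\cE)^\heartsuit$ is a weak idempotent completion.
\item This makes $\stab \colon \exact \to \catheart$ a left adjoint of $(-)^\heartsuit$. The functor $(-)^\heartsuit$ is fully faithful, and its essential image consists of the weakly idempotent complete exact $\infty$-categories.
\item The two functors restrict to Sosnilo's adjunction $\stabadd \dashv (-)^\heartsuit$ between the additive $\infty$-categories $\catadd \subseteq \exact$ and the bounded weight structures $\catweight \subseteq \catheart$. Under it, $\catweight$ corresponds to the weakly idempotent complete additive $\infty$-categories.
\end{enumerate}
\end{theorem}

The proof in \cite{SW} draws on three bodies of work. The first is Klemenc's analysis of the abelian category of effaceable functors and of the prestable envelope, which shows that $j$ is an extension-closed embedding. The second is the additive case of the theorem, due to Bondarko and Sosnilo, from which the heart structure is transported. The third is the equivalence $\stab(\cC^\heartsuit) \simeq \cC$, obtained in \cite[Theorem~2.9]{Sau} from a study of resolving subcategories, and again in \cite{SW} from universal $\delta$-functors and a generalisation of Keller's criterion \cite[Theorem~12.1]{Kel}. Nielsen and Winges \cite{NW} have since derived the embedding theorem and Keller's criterion from sheafification and the theory of Grothendieck prestable $\infty$-categories. Harpaz and Marlowe \cite{HM} have another proof of Keller's criterion, which takes the heart structure on $\stab(\cE)$ as an input.

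None of these results is used below. We quote only the two general facts needed to construct $\stab(\cE)$, on additive presheaves and on Verdier quotients (Facts~\ref{fact:add} and~\ref{fact:verdier}). Neither involves an exact structure or a weight structure.

The argument turns on one property. Call an extension-closed generating subcategory $\cE$ of a stable $\infty$-category $\cC$ \emph{effacing} if every map $x \to \Sigma^n y$ with $x,y \in \cE$ and $n \geq 1$ is killed by an exact projection $x' \twoheadrightarrow x$ of $\cE$. We show that
\begin{itemize}
\item $\cE$ is effacing in $\stab(\cE)$ (Theorem~\ref{thm:embedding});
\item if $\cE$ is effacing in $\cC$, then $\stab(\cE) \simeq \cC$ (Proposition~\ref{prop:recognition});
\item an effacing subcategory generates a bounded heart structure, whose heart arises from it by adding complements (Proposition~\ref{prop:heart});
\item the heart of a bounded heart structure is effacing and generates that structure (Proposition~\ref{prop:converse}).
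\end{itemize}
The first two statements follow from the same dimension shifting argument, Lemma~\ref{lem:shift}. Its application to the full faithfulness of $j$ is the main saving. The last two statements need only the octahedral axiom.

Most of the individual ideas have precedents. Dimension shifting for effaceable functors goes back to Grothendieck \cite{Gro}. Proposition~\ref{prop:recognition} is a form of the classical criterion for realisation functors \cite[Proposition~3.1.16]{BBD}; see \cite{LS} and \cite[Theorem~3.2]{Plo} for exact and dg versions, and compare \cite[Section~4]{SW}. The reordering of extensions in Lemma~\ref{lem:sort} belongs to Positselski's theory of silly filtrations \cite[Appendix~B]{Pos}, and we use it in the manner of Bondarko's construction of weight structures \cite[Theorem~4.3.2]{Bon}. Smaller borrowings are indicated where they occur.

\subsection*{Conventions}
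\begin{itemize}
\item In the remaining sections we drop the prefix ``$\infty$''. Categories are small, apart from $\Ab$, $\Sp$, categories of functors into these, and categories of categories.
\item Subcategories are closed under equivalences. Extension-closed subcategories are full and contain $0$. A subcategory \emph{generates} a stable category if it lies in no proper stable subcategory.
\item We write $\Hom$ for mapping spaces, $\hom$ for mapping spectra, and $[X,Y]$ for $\pi_0\Hom(X,Y)$. The categories of additive, exact and heart-exact functors are denoted by $\Fun^\oplus$, $\Fun^\exct$ and $\Fun^\heartsuit$.
\end{itemize}

\section{Exact categories}

This section fixes terminology and recalls the construction of the stable envelope.

\begin{defn}[{\cite[Definition~3.1]{Bar}}]
An \emph{exact category} is an additive category $\cE$ with two wide subcategories, of \emph{inclusions} $\rightarrowtail$ and \emph{projections} $\twoheadrightarrow$, subject to three axioms.
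\begin{enumerate}
\item All maps $0 \to x$ are inclusions, and all maps $x \to 0$ are projections.
\item Pushouts of inclusions exist and are inclusions. Pullbacks of projections exist and are projections.
\item A square
\[\begin{tikzcd}
a \ar[r,"i"] \ar[d,"p"'] & b \ar[d,"p'"] \\ a' \ar[r,"i'"] & c
\end{tikzcd}\]
is a pushout with $i$ an inclusion and $p$ a projection if and only if it is a pullback with $i'$ an inclusion and $p'$ a projection.
\end{enumerate}
Such squares are called \emph{exact}, and those with $a' \simeq 0$ are the \emph{exact sequences} $a \rightarrowtail b \twoheadrightarrow c$. The morphisms of $\exact$ are the \emph{exact functors}, meaning those which preserve $0$ and exact squares.
\end{defn}

In particular, each inclusion and each projection is part of an exact sequence.

\begin{ex}\label{ex:exact}
\leavevmode
\begin{enumerate}
\item The sequences $a \to a \oplus c \to c$ are exact in every exact structure, and they form an exact structure by themselves. In this way $\catadd$ is a full subcategory of $\exact$.
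\item A stable category $\cC$ is exact, with every map both an inclusion and a projection. A functor $\cE \to \cC$ is exact if and only if it is additive and takes exact sequences to cofibre sequences, because the two inclusions in an exact square have the same cofibre.
\item An extension-closed subcategory $\cU \subseteq \cC$ is exact, with the cofibre sequences lying in $\cU$ as exact sequences. Exact functors $\cE \to \cU$ are the same as exact functors $\cE \to \cC$ with values in $\cU$.
\end{enumerate}
\end{ex}

\begin{defn}
An additive category is \emph{weakly idempotent complete} if every map admitting a section is equivalent to the canonical map $a \oplus a' \to a$ for some objects $a,a'$. A \emph{weak idempotent completion} of an exact category $\cE$ is an exact functor $\cE \to \cE'$ with weakly idempotent complete target such that $\Fun^\exct(\cE',\cD) \to \Fun^\exct(\cE,\cD)$ is an equivalence for all weakly idempotent complete exact $\cD$.
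\end{defn}

Here are the two standard facts that we rely on.

\begin{fact}\label{fact:add}
The Yoneda embedding of an additive category $\cA$ lifts to an additive functor $h \colon \cA \to \Fun^\oplus(\cA^\op,\Sp)$. Each $h_x$ takes connective values, and there are natural equivalences $\Omega^\infty h_x \simeq \Hom_\cA(-,x)$ and $\hom(h_x,M) \simeq M(x)$. If $\stabadd(\cA)$ denotes the stable subcategory generated by the $h_x$, then
\[ h^* \colon \Fun^\exct(\stabadd(\cA),\cC) \to \Fun^\oplus(\cA,\cC) \]
is an equivalence for all stable $\cC$. See \cite[Proposition~C.1.5.7]{SAG} for the lift. The universal property combines those of adjoining finite colimits \cite[Proposition~5.3.6.2]{HTT} and of inverting $\Sigma$ \cite[Proposition~C.1.1.7]{SAG}.
\end{fact}

\begin{fact}[{\cite[Theorem~I.3.3]{NS}}]\label{fact:verdier}
Let $\cN$ be a stable subcategory of a stable category $\cB$. The Verdier quotient $\cB \to \cB/\cN$ is an exact and essentially surjective functor of stable categories. For stable $\cC$, it identifies $\Fun^\exct(\cB/\cN,\cC)$ with the full subcategory of $\Fun^\exct(\cB,\cC)$ on the functors which vanish on $\cN$. Its effect on mapping spectra is, naturally in $X$, the canonical map to the filtered colimit
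\[ \hom_\cB(X,Y) \to \colim_{A \in \cN_{/Y}} \hom_\cB(X,\cofib(A \to Y)). \]
\end{fact}

\begin{defn}
For an exact sequence $s = (a \rightarrowtail b \twoheadrightarrow c)$ in an exact category $\cE$, put
\[ E(s) := \cofib\big(\cofib(h_a \to h_b) \to h_c\big) \in \stabadd(\cE). \]
Let $\Ac(\cE)$ be the stable subcategory generated by these objects. The \emph{stable envelope} is $\stab(\cE) := \stabadd(\cE)/\Ac(\cE)$, and $j \colon \cE \to \stab(\cE)$ is the functor induced by $h$.
\end{defn}

The image of $j$ generates $\stab(\cE)$. An exact functor on $\stabadd(\cE)$ kills $E(s)$ precisely when it turns $s$ into a cofibre sequence. Hence $j$ is exact, and for stable $\cC$ the two facts give an equivalence
\begin{equation}\label{eq:universal}
j^* \colon \Fun^\exct(\stab(\cE),\cC) \xrightarrow{\ \simeq\ } \Fun^\exct(\cE,\cC).
\end{equation}

\section{The Gabriel--Quillen embedding}

Fix an exact category $\cE$. By a \emph{presheaf} we mean an additive functor $\cE^\op \to \Sp$. Fibres, colimits and homotopy groups of presheaves are formed pointwise.

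\begin{defn}
A functor $F \colon \cE^\op \to \Ab$ is \emph{weakly effaceable} if each element of each $F(x)$ restricts to zero along some projection $x' \twoheadrightarrow x$. A presheaf $A$ is \emph{negligible} if all $\pi_k A$ are weakly effaceable and $\pi_k A = 0$ for large $k$.
\end{defn}

\begin{lem}\label{lem:negligible}
\leavevmode
\begin{enumerate}
\item Weakly effaceable functors are closed under filtered colimits. If $F \to G \to H$ is exact and $F$ and $H$ are weakly effaceable, then so is $G$.
\item The negligible presheaves form a stable subcategory which contains $\Ac(\cE)$.
\end{enumerate}
\end{lem}
\begin{proof}
Each element of a filtered colimit comes from one of the terms and can be killed there. An element of $G(x)$ comes from $F$ after restriction along one projection, and then vanishes after restriction along a second one. Since projections compose, (1) follows. By long exact sequences, the negligible presheaves form a stable subcategory.

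It remains to compute $E(s)$ for $s = (a \rightarrowtail b \twoheadrightarrow c)$, which we do as in \cite{Kle} and \cite[Proposition~3.9]{SW}. As $s$ is a fibre sequence in $\cE$, the map $h_a \to \fib(h_b \to h_c)$ is a connective cover. Its cofibre is $\Sigma^{-1}E(s)$. So the only homotopy group of $E(s)$ is $\pi_0E(s) = \coker(\pi_0 h_b \to \pi_0 h_c)$. The class of a map $x \to c$ in this cokernel is killed by the projection $x \times_c b \twoheadrightarrow x$.
\end{proof}

For a presheaf $M$ and an exact sequence $s = (a \rightarrowtail b \twoheadrightarrow c)$, consider the comparison map
\[ \kappa \colon M(c) \to \fib\big(M(b) \to M(a)\big). \]
We call $d_s M := \fib(\kappa)$ the \emph{defect} of $M$ at $s$. It is an exact functor of $M$.

\begin{lem}[Dimension shifting]\label{lem:shift}
Let $Q$ be a presheaf and $m$ an integer such that $\pi_k d_s Q = 0$ for all exact sequences $s$ and all $k \geq m$. Then every map $f \colon A \to Q$ from a negligible presheaf is zero on $\pi_k$ for all $k \geq m$.
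\end{lem}
\begin{proof}
We use descending induction on $k$, which can start because $\pi_kA = 0$ for large $k$. Suppose that $k \geq m$ and $\pi_{k+1}f = 0$, and let $\alpha \in \pi_k A(c)$. Choose an exact sequence $s = (a \rightarrowtail b \twoheadrightarrow c)$ such that $\alpha$ restricts to zero on $b$. By exactness of
\[ \pi_{k+1}A(a) \xrightarrow{\ \partial\ } \pi_k \fib\big(A(b) \to A(a)\big) \to \pi_k A(b), \]
we have $\kappa\alpha = \partial\beta$ for some $\beta \in \pi_{k+1}A(a)$. Naturality gives $\kappa(f\alpha) = \partial(f\beta) = 0$. But $\kappa$ is injective on $\pi_kQ(c)$ because $\pi_k d_sQ = 0$. Hence $f\alpha = 0$.
\end{proof}

The lemma concerns a map, and not a single presheaf, so that $Q$ need not be known to be bounded above. This is what makes it applicable to $j$. Parts (1) and (3) of the next theorem are due to Klemenc \cite{Kle}, and part (2) is \cite[Lemma~4.3]{SW}.

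\begin{theorem}\label{thm:embedding}
Let $\cE$ be an exact category.
\begin{enumerate}
\item The functor $j \colon \cE \to \stab(\cE)$ is fully faithful.
\item The functor $[j(-),\Sigma^n jy]$ is weakly effaceable for all $y \in \cE$ and $n \geq 1$.
\item Every cofibre sequence $jx \to Y \to jz$ is equivalent to the image of an exact sequence of $\cE$.
\end{enumerate}
Thus $j$ identifies $\cE$, as an exact category, with an extension-closed subcategory of $\stab(\cE)$.
\end{theorem}
\begin{proof}
Fix $y \in \cE$ and form the cofibre sequence of presheaves
\[ h_y \to \hom_{\stab(\cE)}(j(-),jy) \to Q. \]
By Facts~\ref{fact:add} and~\ref{fact:verdier}, the middle term is the filtered colimit of $\cofib(A \to h_y)$ over $A \in \Ac(\cE)_{/h_y}$. So $Q \simeq \colim \Sigma A$ is a filtered colimit of negligible presheaves, by Lemma~\ref{lem:negligible}.

Let $s$ be an exact sequence. The middle term has zero defect at $s$ because $j$ is exact. Since $s$ is a cofibre sequence in $\cE$, the map $\kappa$ for $h_y$ is a connective cover, so $d_sh_y$ is concentrated in degrees $\leq -2$. Therefore $d_sQ \simeq \Sigma d_sh_y$ is concentrated in degrees $\leq -1$.

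By Lemma~\ref{lem:shift}, each of the maps $\Sigma A \to Q$ is zero on $\pi_k$ for $k \geq 0$. These maps are jointly surjective on homotopy groups, so $\pi_kQ = 0$ for $k \geq 0$. This proves (1). For $n \geq 1$, connectivity of $h_y$ gives $[j(-),\Sigma^njy] \cong \pi_{-n}Q$. This is a filtered colimit of weakly effaceable functors, which proves (2).

We deduce (3) by the usual pushout argument, compare \cite[Lemma~3.14]{SW}. Let $\delta \colon jz \to \Sigma jx$ be the boundary map of the given sequence. By (2), there is an exact sequence $a \rightarrowtail b \twoheadrightarrow z$ such that $\delta$ vanishes on $jb$. Hence $\delta$ factors through the boundary map $\delta' \colon jz \to \Sigma ja$, and by (1) we may write $\delta = \Sigma j(f) \circ \delta'$ with $f \colon a \to x$. Pushing out along $f$ yields a map of exact sequences
\[\begin{tikzcd}
a \ar[r,tail] \ar[d,"f"'] & b \ar[r,two heads] \ar[d] & z \ar[d,equal] \\
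x \ar[r,tail] & x \cup_a b \ar[r,two heads] & z.
\end{tikzcd}\]
The image of the lower row has boundary map $\Sigma j(f) \circ \delta' = \delta$, so it is equivalent to the given cofibre sequence.
\end{proof}

\section{Effacing subcategories}

We now isolate the property of $\cE \subseteq \stab(\cE)$ that has just been established.

\begin{defn}
An extension-closed subcategory $\cE$ of a stable category $\cC$ is \emph{effacing} if it generates $\cC$ and $[-,\Sigma^ny] \colon \cE^\op \to \Ab$ is weakly effaceable for all $y \in \cE$ and $n \geq 1$.
\end{defn}

A second application of dimension shifting shows that this property characterises the stable envelope.

\begin{prop}\label{prop:recognition}
If $\cE \subseteq \cC$ is effacing, then the exact functor $F \colon \stab(\cE) \to \cC$ extending the inclusion is an equivalence.
\end{prop}
\begin{proof}
For $y \in \cE$, let $Q$ be the cofibre of the map of presheaves
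\[ \varphi \colon \hom_{\stab(\cE)}(j(-),jy) \to \hom_\cC(-,y) \]
induced by $F$. All defects of the source and target vanish, hence so do those of $Q$. Since $j$ and $Fj$ are fully faithful, $\tau_{\geq 0}\varphi$ is an equivalence, and therefore $Q \simeq \cofib(\tau_{<0}\varphi)$. The source of $\tau_{<0}\varphi$ is negligible by Theorem~\ref{thm:embedding}, and its target is negligible by assumption. So $Q$ is negligible. Lemma~\ref{lem:shift}, applied to the identity of $Q$ and to every $m$, gives $Q \simeq 0$.

Thus $F$ induces equivalences on the mapping spectra between objects of $\cE$. As $\cE$ generates $\stab(\cE)$, the functor $F$ is fully faithful. As $\cE$ generates $\cC$, it is also essentially surjective.
\end{proof}

For full subcategories $\cU,\cV \subseteq \cC$, let $\cU * \cV$ consist of the objects $X$ which sit in a cofibre sequence $U \to X \to V$ with $U \in \cU$ and $V \in \cV$. This operation is associative by the octahedral axiom. Write $\cE[a,b]$ for the smallest extension-closed subcategory containing $\Sigma^n\cE$ for all integers $n$ with $a \leq n \leq b$. We allow infinite bounds, in which case $\cE[a,b]$ is the union of the subcategories attached to the finite subintervals.

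\begin{lem}\label{lem:sort}
Let $\cE \subseteq \cC$ be effacing.
\begin{enumerate}
\item The functor $[-,Y] \colon \cE^\op \to \Ab$ is weakly effaceable for all $Y \in \cE[1,\infty]$.
\item For integers $a \leq m < b$, we have $\cE[a,b] = \cE[a,m] * \cE[m+1,b]$.
\end{enumerate}
\end{lem}
\begin{proof}
The objects $Y$ for which $[-,Y]$ is weakly effaceable are closed under extensions by Lemma~\ref{lem:negligible}. This gives (1).

For (2), let $r \geq 1$ and put $\cV := \cE[1,r]$. We claim that $\cV * \cE \subseteq \cE * \cV$. Consider a cofibre sequence $V \to X \to x$ with $V \in \cV$ and $x \in \cE$. By (1), there is an exact sequence $x'' \rightarrowtail x' \twoheadrightarrow x$ such that the boundary map $x \to \Sigma V$ vanishes on $x'$. So $x' \to x$ lifts to a map $g \colon x' \to X$. The octahedral axiom for $x' \to X \to x$ provides a cofibre sequence
\[ V \to \cofib(g) \to \Sigma x''. \]
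Hence $\cofib(g) \in \cV$, proving the claim.

It follows that $\cE * \cV * \cE * \cV \subseteq \cE * \cE * \cV * \cV = \cE * \cV$. Thus $\cE * \cV$ is extension-closed, which means that $\cE[0,r] = \cE * \cE[1,r]$. Shifting and iterating, we find
\[ \cE[a,b] = \Sigma^a\cE * \dots * \Sigma^m\cE * \cE[m+1,b] \subseteq \cE[a,m] * \cE[m+1,b]. \]
The reverse inclusion holds because $\cE[a,b]$ is extension-closed.
\end{proof}

\section{Bounded heart structures}

It remains to match effacing subcategories with bounded heart structures. For an extension-closed subcategory $\cE$ of a stable category $\cC$, put
\[ \cE^\flat := \{ X \in \cC \mid X \oplus e \in \cE \text{ for some } e \in \cE \}. \]
These objects are the fibres in $\cC$ of the maps in $\cE$ which admit a section. So $\cE$ is weakly idempotent complete if and only if $\cE^\flat = \cE$. For any heart structure on $\cC$ we have
\begin{equation}\label{eq:flat}
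(\cC^\heartsuit)^\flat = \cC^\heartsuit,
\end{equation}
since $X$ is both the cofibre of $e \to X \oplus e$ and the fibre of $X \oplus e \to e$.

\begin{prop}\label{prop:heart}
If $\cE \subseteq \cC$ is effacing, then $\cC_{\geq 0} := \cE[0,\infty]$ and $\cC_{\leq 0} := \cE[-\infty,0]$ form a bounded heart structure on $\cC$ with heart $\cE^\flat$.
\end{prop}
\begin{proof}
The subcategory $\cC_{\geq 0}$ is closed under extensions and $\Sigma$, hence under finite sums and cofibres, hence under finite colimits. Dually, $\cC_{\leq 0}$ is closed under finite limits. The union of the $\cE[-n,n]$ for $n \geq 1$ is a stable subcategory containing $\cE$, so it is all of $\cC$. This gives boundedness, and the required cofibre sequences come from the equality $\cE[-n,n] = \cE[-n,0] * \cE[1,n]$ of Lemma~\ref{lem:sort}.

We have $\cE^\flat \subseteq \cC^\heartsuit$ by \eqref{eq:flat}. For the converse, we adapt the last step of the proof of \cite[Proposition~5.4]{SW} and show by induction on $n$ that every $X \in \cC_{\geq 0} \cap \cE[-n,0]$ lies in $\cE^\flat$. The case $n = 0$ is clear. For $n \geq 1$, the equality $\cE[-n,0] = \cE[-n,-1] * \cE$ yields a cofibre sequence
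\[ X \to x \to z, \qquad x \in \cE,\ z \in \cE[-n+1,0]. \]
Being a cofibre of a map in $\cC_{\geq 0}$, the object $z$ lies in $\cC_{\geq 0}$. So $z \in \cE^\flat$ by induction. After adding the same object of $\cE$ to $x$ and $z$, we may assume that $z \in \cE$.

By Lemma~\ref{lem:sort}(1), there is an exact sequence $z'' \rightarrowtail z' \twoheadrightarrow z$ in $\cE$ such that the boundary map $z \to \Sigma X$ vanishes on $z'$. The pullback $P := x \times_z z'$ in $\cC$ sits in two cofibre sequences
\[ z'' \to P \to x \qquad\text{and}\qquad X \to P \to z'. \]
The first shows that $P \in \cE$, and the second splits by the choice of $z'$. Hence $X \oplus z' \in \cE$.
\end{proof}

Every bounded heart structure arises in this way. The induction in the following proof is familiar from weight structures, and appears for heart structures in \cite[Section~2]{Sau}.

\begin{prop}\label{prop:converse}
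Let $\cC$ carry a bounded heart structure with heart $\cE$. Then $\cC_{\geq 0} = \cE[0,\infty]$ and $\cC_{\leq 0} = \cE[-\infty,0]$, and $\cE \subseteq \cC$ is effacing.
\end{prop}
\begin{proof}
Let $X \in \cC_{\geq 0}$. Rotating the cofibre sequence from the definition of a heart structure, we obtain
\begin{equation}\label{eq:cover}
V \to u \to X
\end{equation}
with $V \in \cC_{\geq 0}$ and $u \in \cC_{\leq 0}$. As $\cC_{\geq 0}$ is extension-closed, in fact $u \in \cE$.

If moreover $X \in \cC_{\leq n}$ with $n \geq 1$, then the cofibre sequence $\Sigma^{-1}X \to V \to u$ shows that $V \in \cC_{\leq n-1}$. By induction on $n$, the sequence $u \to X \to \Sigma V$ gives $\cC_{\geq 0} \cap \cC_{\leq n} \subseteq \cE[0,n]$. Boundedness now implies $\cC_{\geq 0} \subseteq \cE[0,\infty]$, and the reverse inclusion follows from the closure properties of $\cC_{\geq 0}$. The same argument for the bounded heart structure $(\cC_{\leq 0}^\op,\cC_{\geq 0}^\op)$ on $\cC^\op$ shows that $\cC_{\leq 0} = \cE[-\infty,0]$. Since each object has a suspension in $\cC_{\geq 0}$, we also see that $\cE$ generates $\cC$.

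Finally, let $\delta \colon x \to \Sigma^ny$ be a map with $x,y \in \cE$ and $n \geq 1$. Its fibre $X$ sits in a cofibre sequence $\Sigma^{n-1}y \to X \to x$, so $X \in \cC_{\geq 0}$. Choose a sequence \eqref{eq:cover}. The composite $p \colon u \to X \to x$ kills $\delta$. Its fibre lies in $\cC_{\leq 0}$ because $u$ and $x$ do, and it lies in $\cC_{\geq 0}$ because of the cofibre sequence $V \to \fib(p) \to \Sigma^{n-1}y$. So $p$ is a projection of $\cE$.
\end{proof}

For the last part of the theorem, recall that a \emph{weight structure} is a pair of retract-closed full subcategories $(\cC_{\geq 0},\cC_{\leq 0})$ which admits cofibre sequences $U \to X \to \Sigma V$ as in a heart structure and satisfies \emph{orthogonality}: the spectrum $\hom(U,V)$ is connective for all $U \in \cC_{\leq 0}$ and $V \in \cC_{\geq 0}$.

\begin{lem}\label{lem:weight}
The bounded weight structures are precisely the bounded heart structures which satisfy orthogonality.
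\end{lem}
\begin{proof}
Consider a weight structure. If $\hom(X,-)$ is connective on $\cC_{\geq 0}$, then the second map in $U \to X \to \Sigma V$ vanishes, so $X$ is a retract of $U$ and lies in $\cC_{\leq 0}$. This characterises $\cC_{\leq 0}$ by a condition which is stable under extensions and finite limits. Arguing dually for $\cC_{\geq 0}$, we see that we have a heart structure.

Conversely, we check as in \cite[Lemma~2.1]{HM} that both halves of a bounded heart structure are closed under retracts. Suppose that $X \oplus Y \in \cC_{\geq 0}$, and choose $n \geq 0$ minimal with $X,Y \in \cC_{\geq -n}$. If $n \geq 1$, then the cofibre sequence $X \oplus Y \to X \to \Sigma Y$ gives $X \in \cC_{\geq -n+1}$, and likewise for $Y$, a contradiction. So $n = 0$. The case of $\cC_{\leq 0}$ is dual.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:embedding}, every exact category $\cE$ is an effacing subcategory of $\stab(\cE)$. Proposition~\ref{prop:heart} therefore equips $\stab(\cE)$ with the bounded heart structure $(\cE[0,\infty],\cE[-\infty,0])$, whose heart is $\cE^\flat$.

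Let $\cC \in \catheart$. By the closure properties of $\cC_{\geq 0}$ and $\cC_{\leq 0}$, an exact functor $\stab(\cE) \to \cC$ is heart-exact if and only if it maps $\cE$ into $\cC^\heartsuit$. In view of Example~\ref{ex:exact}(3), the equivalence \eqref{eq:universal} restricts to
\begin{equation}\label{eq:adjunction}
\Fun^\heartsuit(\stab(\cE),\cC) \xrightarrow{\ \simeq\ } \Fun^\exct(\cE,\cC^\heartsuit).
\end{equation}
So $\stab$ is left adjoint to $(-)^\heartsuit$, with unit $\cE \to \cE^\flat$. By Propositions~\ref{prop:converse} and~\ref{prop:recognition}, the counit $\stab(\cC^\heartsuit) \to \cC$ is an equivalence of stable categories. It identifies the heart structures, since these are given by $\cC^\heartsuit[0,\infty]$ and $\cC^\heartsuit[-\infty,0]$ on both sides. Hence $(-)^\heartsuit$ is fully faithful. Its essential image consists of those $\cE$ for which the unit is an equivalence, that is, of the weakly idempotent complete ones. This proves (2).

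To finish (1), note that $\cE^\flat$ is weakly idempotent complete by \eqref{eq:flat}. By (2), it suffices to test its universal property on exact categories of the form $\cC^\heartsuit$. Consider the restriction functors
\[ \Fun^\heartsuit(\stab(\cE),\cC) \to \Fun^\exct(\cE^\flat,\cC^\heartsuit) \to \Fun^\exct(\cE,\cC^\heartsuit). \]
The composite is \eqref{eq:adjunction}. Under the counit equivalence $\stab(\cE^\flat) \simeq \stab(\cE)$, the first functor is \eqref{eq:adjunction} for $\cE^\flat$. So the second functor is an equivalence as well.

For (3), let $\cA$ be an additive category with the split exact structure. All $E(s)$ vanish, so $\stab(\cA) = \stabadd(\cA)$, and $\hom(jx,jy) \simeq h_y(x)$ is connective for $x,y \in \cA$. Since connective spectra are closed under extensions and $\Sigma$, the spectrum $\hom(U,V)$ is connective for all $U \in \cA[-\infty,0]$ and $V \in \cA[0,\infty]$. By Lemma~\ref{lem:weight}, $\stab(\cA)$ lies in $\catweight$. Conversely, if $\cC \in \catweight$, then $[z,\Sigma x] = 0$ for $x,z \in \cC^\heartsuit$, so every exact sequence in $\cC^\heartsuit$ splits. Thus the adjunction restricts to the full subcategories $\catadd$ and $\catweight$. The restriction is Sosnilo's adjunction because it has the same right adjoint. By (2), this right adjoint is fully faithful, and the unit at $\cA$ is an equivalence precisely when $\cA$ is weakly idempotent complete.
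\end{proof}

\begin{rem}
By Proposition~\ref{prop:converse}, a bounded heart structure is determined by its heart. The structure on $\stab(\cE)$ obtained here is therefore the one constructed in \cite[Proposition~5.4]{SW}.
\end{rem}

\end{document}
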